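\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqq}{\mathbb{F}_{q^2}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Maximal function fields of Frobenius dimension three]{Classification of the maximal function fields of Frobenius dimension three in characteristic at least $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q>25$ be a power of a prime $p\geq5$. We determine all maximal function fields over $\Fqq$ whose natural embedding lies on the Hermitian surface in $\mP^3$. In particular, we classify those of Frobenius dimension three: apart from subfields of index two and three of the Hermitian function field, the only one is the Giulietti--Korchm\'aros function field. No assumption is made on the genus or on the automorphism group.
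\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$. A function field $F/\Fqq$ of genus $g$ is $\Fqq$-maximal when its number of rational places is
$$N=q^2+1+2qg,$$
the largest value allowed by the Hasse--Weil bound. Much of what is known about such fields comes from the linear series $|(q+1)P_0|$, where $P_0$ is a rational place. Its dimension $r$ is the \emph{Frobenius dimension} of $F$. By the Natural Embedding Theorem of Korchm\'aros and Torres \cite{KT1}, a subseries embeds the curve of $F$ as a curve of degree $q+1$ on a non-degenerate Hermitian variety in $\mP^M$, where $2\leq M\leq r$. We call $M$ the \emph{Hermitian dimension} of $F$. Conversely, absolutely irreducible $\Fqq$-curves of degree $q+1$ that span $\mP^M$ and lie on this variety have maximal function fields \cite{KT1}.

The case of dimension two is classical. The only example is the Hermitian function field
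$$\mathcal H_q=\Fqq(u,v),\qquad v^q+v=u^{q+1},$$
which is also the only maximal function field of the largest possible genus $q(q-1)/2$, see \cite{RS,FGT}.

Dimension three contains the function fields of the second and third largest genus,
$$g_2=\lfloor (q-1)^2/4\rfloor\qquad\text{and}\qquad g_3=\lfloor (q^2-q+4)/6\rfloor,$$
see \cite{FGT,KT2}. For $q=n^3$ it also contains the Giulietti--Korchm\'aros function field
$$\mathcal{GK}_n=\Fqq(u,v,z),\qquad v^n+v=u^{n+1},\quad z^{n^2-n+1}=u^{n^2}-u,$$
which for $n>2$ is not a subfield of $\mathcal H_q$ \cite{GK}. Dimension three has been studied in \cite{CKT,KT1,KT2} and by Fanali and Giulietti \cite{FG1,FG2}, but its classification has remained open.

Recent progress concerns function fields of large genus. Beelen, Montanucci and Niemann \cite{BMN} proved that the genus $g_3$ determines $F$ when $p=3$. Ma and Wang \cite{MW} extended this to all $q\geq27$. They also proved that, for $q\geq125$, a maximal function field of genus at least $(q^{5/3}-2q+q^{2/3})/2$ is a Galois subfield of $\mathcal H_q$ or is $\mathcal{GK}_n$. These results do not settle dimension three. There the generic order sequence is $(0,1,n,q)$, where $n=2$ or $n$ is a power of $p$. For large $n$ the genus is about $q^2/(2n)$, and the St\"ohr--Voloch bounds allow $n$ to be as large as $\sqrt q$. One therefore has to deal with genera down to about $q^{3/2}/2$.

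One more family is needed to state the answer. If $q=n^i$ with $i\geq2$, choose $\omega$ with $\omega^{q-1}=-1$ and put
$$\mathcal E_{q,n}=\Fqq(u,w),\qquad w+w^n+\dots+w^{q/n}=\omega u^{q+1}.$$
Up to isomorphism this field does not depend on $\omega$. It is one of the Galois subfields of $\mathcal H_q$ considered in \cite{GSX}: write $\mathcal H_q$ as $\eta^q-\eta=\omega u^{q+1}$ and take $w=\eta^n-\eta$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $q>25$ be a power of a prime $p\geq5$. An $\Fqq$-maximal function field of positive genus has Hermitian dimension three if and only if it is isomorphic to one of the following:
\begin{enumerate}
\item[(i)] the fixed field in $\mathcal H_q$ of an automorphism of order two;
\item[(ii)] the fixed field in $\mathcal H_q$ of an automorphism of order three that is not a homology;
\item[(iii)] $\mathcal{GK}_n$, where $q=n^3$;
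\item[(iv)] $\mathcal E_{q,n}$, where $q=n^i$ and $i\geq2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $q>25$ be a power of a prime $p\geq5$. Up to isomorphism, the $\Fqq$-maximal function fields of Frobenius dimension three are: one field of genus $g_2$, one of genus $g_3$, one of genus $g_3-1$ if $q\equiv2\pmod3$, and $\mathcal{GK}_n$ if $q=n^3$. In particular, $\mathcal{GK}_n$ is the only one that is not a subfield of $\mathcal H_q$.
\end{corollary}

The order sequence $(0,1,2,q)$ forces the genus to be large, and that case follows from \cite{MW}. This is the only reason for assuming $q>25$. The new part is the next theorem, whose proof does not use \cite{MW}.

\begin{theorem}\label{thm:nonclassical}
Let $q$ be a power of a prime $p\geq5$. Let $F$ be an $\Fqq$-maximal function field of Hermitian dimension three whose natural embedding has order sequence $(0,1,n,q)$ with $n>2$. Then $q$ is a power of $n$, and either $F\cong\mathcal E_{q,n}$, or $q=n^3$ and $F\cong\mathcal{GK}_n$.
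\end{theorem}

We do not obtain a full classification in characteristic $2$ or $3$, see Remark \ref{rem:small}.

As in \cite{BMN}, we place the curve on a surface of small degree by means of Halphen's bound in the form proved by Macr\`i and Schmidt. Heights of tangent lines, and the recognition of $\mathcal{GK}_n$ through a cone, are used in \cite{MW} in the range of genera treated there. Plane curves with tangent lines of high contact were studied by Pardini \cite{Pa} and Hefez \cite{He}. The main new step is Proposition \ref{prop:power}, which shows that the tangent planes of the surface along the curve are $n$-th powers.

Section 2 fixes notation and collects the results we quote. In Section 3 we study the tangent lines of the curve and characterize $\mathcal E_{q,n}$. Section 4 introduces the surface and studies its tangent planes. In Section 5 we determine the shape of the surface, derive the equations of $\mathcal{GK}_n$ and prove the results above.

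\section{Preliminaries}

Let $\X$ be the non-singular projective curve of an $\Fqq$-maximal function field $F$ of genus $g>0$. We write $k$ for an algebraic closure of $\Fqq$, $K=kF$ for the function field over $k$, $\Omega$ for the sheaf of differentials of $\X$, and $\Phi$ for the $\Fqq$-Frobenius map. Put $\ell:=q+1$, so that
\begin{equation}\label{eq:N}
N=q(2g-2)+\ell^2.
\end{equation}
We write $\langle z,z'\rangle=\sum_i z_iz_i'$, and $\perp$ always refers to this bilinear form. If $a$ is a power of $p$, then $z^{(a)}$ is obtained from a vector $z$ by raising all entries to the power $a$. We use the same notation for subspaces and subvarieties, and for polynomials, where it acts on the coefficients.

By \cite[Theorems 2.5 and 3.6]{KT1} we may identify $\X$ with a non-singular, non-degenerate curve of degree $\ell$ in $\mP^M$, defined over $\Fqq$, on the Hermitian variety $\langle z,z^{(q)}\rangle=0$. Moreover, for every $P\in\X$,
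\begin{equation}\label{eq:osc}
\text{the hyperplane }(P^{(q)})^\perp\text{ cuts out the divisor }qP+\Phi(P).
\end{equation}
Thus $M$ is the dimension of the linear series spanned by these divisors. For $M=3$ the generic order sequence has the form $(0,1,\eps_2,q)$. Indeed, $q$ is an order by \eqref{eq:osc}, and the order $q+1$ would give $P\sim\Phi(P)$ and $g=0$. By the $p$-adic criterion \cite[Corollary 1.9]{SV}, the second order $\eps_2$ of a non-degenerate projective curve is $2$ or a power of $p$.

We quote two results. The first is Halphen's bound, which is valid in every characteristic.

\begin{theorem}[{\cite[Theorem 1.1 and p.~154]{MS}}]\label{thm:halphen}
An integral curve in $\mP^3$ of degree $c>s(s-1)$ that lies on no surface of degree less than $s$ has arithmetic genus $p_a$ satisfying
$$2p_a-2\leq c^2/s+c(s-4).$$
\end{theorem}

\begin{theorem}[{\cite[Theorem A(i) and Corollary 1.1]{MW}}]\label{thm:MW}
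Let $q\geq27$. A maximal function field of genus $g>(q+1)^2/8+1$ is the fixed field in $\mathcal H_q$ of a group of order at most three. Each of the three largest genera is attained by a single isomorphism class. The same holds for the fourth largest genus if $q\not\equiv1\pmod3$.
\end{theorem}

From now on $M=3$. Subspaces of $K^4$ of dimension $1$, $2$ and $3$ will be called points, lines and planes. A subspace $W$ extends to a subbundle of $\cO_\X^4$, which we also denote by $W$. Its fibre at $P$ is $W(P)$, and its \emph{height} is $h(W):=-\deg W\geq0$. We have $h(W^\perp)=h(W)$ and $h(W^{(a)})=a\,h(W)$. The embedding of $\X$ is a point $x$ of height $\ell$. We shall use three elementary facts.

\smallskip
\noindent(H1) Two distinct points $u,v$ on a line $W$ coincide along an effective divisor of degree $h(u)+h(v)-h(W)$. It is the zero divisor of $u\otimes v\to\det W$.

\smallskip
\noindent(H2) Let $f$ be a non-zero form of degree $j$ on a rank two bundle $W$, with values in a line bundle $\mathcal M$. Let $u_1,\dots,u_j\subset W$ be its roots. If necessary we pass to a finite cover of $\X$ and divide all degrees by the degree of the cover. By Gauss's lemma, $f$ is a section of $\mathcal M\otimes\bigotimes_i(W/u_i)^{-1}$. Hence
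$$\sum_i\deg(W/u_i)\leq\deg\mathcal M,$$
with equality if and only if $f$ does not vanish identically on any fibre.

\smallskip
\noindent(H3) Differentiation induces an $\cO_\X$-linear map $\partial_W\colon W\to(\cO_\X^4/W)\otimes\Omega$. It is zero exactly when $W=W_0^{(p)}$ for some $W_0$, and it kills every point of the form $u^{(p)}$ in $W$. If $u$ is a point with $\partial_u\neq0$, then $\partial_u$ has at most $2g-2+2h(u)$ zeros, as one sees from the entries of $u\wedge du$.

\section{St\"ohr--Voloch theory and the tangent lines}

Until Section \ref{sec:proofs} we assume that $n:=\eps_2>2$. Thus $n$ is a power of $p$, and so is $Q:=q/n>1$. In this section $p$ is arbitrary.

Let $T$ be the tangent line of $\X$ at $x$. Since $\X$ is non-singular, $h(T)=2g-2+2\ell$. We define the rational number $m$ and the point $y$ by
$$h(T)=m\ell,\qquad y:=x^{(Q)}.$$
Then $2g-2=(m-2)\ell$ and $N=\ell(qm-q+1)$. Also $m\leq q$, because $g\leq q(q-1)/2$.

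\subsection{The $n$-th root of the tangent line}

After permuting the coordinates we have $x=(1,s,x_2,x_3)$ with $s$ separating. Let $D^{(i)}$ be the Hasse derivatives with respect to $s$. For $i<n$ they are $K^n$-linear, and $D^{(i)}x=0$ for $2\leq i<n$. Expanding in the basis $1,s,\dots,s^{n-1}$ of $F$ over $F^n$, we find
\begin{equation}\label{eq:linear}
x_i=\alpha_i^n+\delta_i^n s\qquad(i=2,3)
\end{equation}
with $\alpha_i,\delta_i\in F$. Let $\Lambda$ be the line spanned by $(1,0,\alpha_2,\alpha_3)$ and $(0,1,\delta_2,\delta_3)$. Then
$$T=\Lambda^{(n)},\qquad \lambda:=h(\Lambda)=m\ell/n,\qquad\Lambda\subset y^\perp,$$
where the inclusion follows from $T\subset(x^{(q)})^\perp$.

Since $D^{(n)}x\neq0$, the functions $\alpha_i,\delta_i$ are not all $p$-th powers, so $\partial_\Lambda\neq0$. Since $y$ is a $p$-th power, the image of $\partial_\Lambda$ lies in $(y^\perp/\Lambda)\otimes\Omega$. Hence the kernel of $\partial_\Lambda$ is a point $\kappa$ of $\Lambda$. Let $\Delta$ be the zero divisor of the induced map $\Lambda/\kappa\to(y^\perp/\Lambda)\otimes\Omega$. Its degree is
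\begin{equation}\label{eq:Delta}
\deg\Delta=(m-2+2m/n-Q)\ell-h(\kappa).
\end{equation}

The bounds on $m$ in the next lemma are the usual St\"ohr--Voloch estimates, compare \cite{CKT,KT2}. We derive them in a way that also controls $\kappa$.

\begin{lemma}\label{lem:bounds}
The point $x^{(q^2)}$ is not on $T$, and
\begin{equation}\label{eq:m}
\frac{q+2n-1}{n+1}\leq m\leq\frac{(q-1)(Q+1)}{q-1/n}<Q+1.
\end{equation}
Moreover, $t:=q/n^2$ is an integer, $0<h(\kappa)<2t\ell$ and $\deg\Delta<t\ell$.
\end{lemma}

\begin{proof}
The points $x$ and $\kappa^{(n)}$ of $T$ are distinct, because $x$ is not a $p$-th power. So (H1) gives $h(\kappa)\geq(m-1)\ell/n>0$. Together with $\deg\Delta\geq0$, this gives the lower bound in \eqref{eq:m}.

The point $x^{(qQ)}$ lies in $y^\perp$. If it were on $\Lambda$, it would equal $\kappa$ by (H3). Then $h(\kappa)\geq2q\ell$, and \eqref{eq:Delta} would be negative. Hence $x^{(q^2)}$ is not on $T$, and the map $x^{(qQ)}\to y^\perp/\Lambda$ is non-zero. This map vanishes at every rational point $P$, since $\Phi(P)=P\in T(P)$. Therefore
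$$\ell(qm-q+1)=N\leq qQ\ell-Q\ell+m\ell/n,$$
which is the upper bound in \eqref{eq:m}.

Comparing the two ends of \eqref{eq:m} gives $Q>n-2$. As $Q$ and $n>2$ are powers of $p$, it follows that $n$ divides $Q$. Finally, \eqref{eq:Delta} and $m<Q+1$ give $h(\kappa)<(2t-1+2/n)\ell$ and
$$\deg\Delta\leq\bigl(m-2-Q+(m+1)/n\bigr)\ell<(t-1+2/n)\ell.\qedhere$$
\end{proof}

\subsection{Tangent lines meeting a fixed line}

\begin{proposition}\label{prop:line}
If all tangent lines of $\X$ meet a fixed line $L_0\subset\mP^3$, then $q$ is a power of $n$ and $F\cong\mathcal E_{q,n}$.
\end{proposition}

\begin{proof}
The plane spanned by $L_0$ and $x$ contains $T$. It corresponds to the point $T^\perp\cap L_0^\perp$, which has the form $c^{(n)}$ for a point $c$ of $\Lambda^\perp$. Put $a:=h(c)$. The projection of $\X$ from $L_0$ has degree $na$, so the scheme $\X\cap L_0$ has length $\ell-na$. In particular $1\leq a\leq Q$, and $\X$ meets $L_0$.

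By Lemma \ref{lem:bounds} we have $m>n$, so $\lambda>\ell>2Q$. By (H1), $c$ is the only point of $\Lambda^\perp$ of height at most $Q$. Hence $c$ and $L_0$ are defined over $\Fqq$.

Let $L_1=\{z\mid z^{(q)}\in L_0^\perp\}$ be the Hermitian polar of $L_0$. Let $a'$ be the degree of the projection of $\X$ from $L_1$, so that $\X\cap L_1$ has length $\ell-a'$. The point $c$ lies on $L_1^{(Q)}$, and it coincides with $y=x^{(Q)}$ along a divisor of degree $a+Q\ell-\lambda$. Thus $Q(\ell-a')\geq a+Q\ell-\lambda$, that is, $\lambda\geq Qa'+a$. It follows that $\ell-a'\geq\ell(1-m/q)\geq2$ and
\begin{equation}\label{eq:many}
N=qn\lambda-q^2+1\geq q^2(a'-1)+qna+1.
\end{equation}
The point $c$ gives a function of degree $a$ in $F$, so $N\leq a(q^2+1)$. If $L_0=L_1$, then $a'=na\geq3a$, contradicting \eqref{eq:many}. So $L_0\neq L_1$.

Let $P\in\X\cap L_0$ and $P'\in\X\cap L_1$. By \eqref{eq:osc}, $P$ equals $P'$ or $\Phi(P')$. Since both lines are defined over $\Fqq$, we conclude that $P=P'$ is the rational point $L_0\cap L_1$. Thus both lines meet $\X$ only at $P$. As $\ell-a'\geq2$, the line $L_1$ is the tangent line at $P$. Hence $\X\cap L_0$ has length one, and $a=Q$.

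The lines $L_0$ and $L_1$ are orthogonal for the Hermitian form. We can therefore choose coordinates over $\Fqq$ such that $P=(0:0:0:1)$, $L_0=\{z_0=z_2=0\}$, $L_1=\{z_0=z_1=0\}$, and $x=(1,u,f,w)$ satisfies
\begin{equation}\label{eq:herm}
w^q+w=c_1u^{q+1}+c_2f^{q+1},\qquad c_1,c_2\in\Fq^\times.
\end{equation}
Here $f=e^n$ with $e\in F$. The only pole of $u$ and of $e$ is $P$, with pole orders $a'$ and $Q$ respectively.

We claim that $e$ is an affine function of $u$. By \eqref{eq:many} we have $N\geq q^2a'+1$. So equality holds, and all finite rational places of $\Fqq(u)$ split completely in $F$. Let $F_1=\Fqq(u,e)$ have genus $g_1$ and degree $j$ over $\Fqq(u)$. Then $F_1$ has $q^2j+1$ rational places. The Hasse--Weil bound and Riemann's inequality \cite[Corollary 3.11.4]{St} give
$$q(j-1)\leq2g_1\leq2(j-1)(Q-1),$$
so $j=1$. Hence $e$ is a polynomial in $u$, and $a'$ divides $Q$. The equality $N=q^2a'+1$ means $m\ell=q(a'+1)$, so $a'>m-1>Q/2$ by \eqref{eq:m}. Thus $a'=Q$, as claimed.

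Replacing $u$ by $e$, and adding a suitable affine function of $u$ to $w$, we may assume that $f=u^n$ in \eqref{eq:herm}. Choose $\omega_0$ with $\omega_0^{q-1}=-1$. Then
$$(\omega_0w)^q-\omega_0w=-\omega_0\bigl(c_1u^{q+1}+c_2u^{n(q+1)}\bigr).$$
The extension $k(u,w)/k(u)$ has degree $q/n$. By Artin--Schreier theory, exactly $n$ elements $\theta\in\Fq$ have the property that $\theta$ times the right hand side is of the form $\xi^p-\xi$ with $\xi\in k(u)$. This property is equivalent to
$$(\theta\omega_0c_1)^n+\theta\omega_0c_2=0.$$
The solutions of this equation in $k$ form a line over $\F_n$. They all lie in $\Fq$, so $\F_n\subset\Fq$.

Fix a solution $\theta\neq0$, and put $\omega=\theta\omega_0c_1$ and $w_1=\theta\omega_0w$. Then
$$w_1^q-w_1=(\omega u^{q+1})^n-\omega u^{q+1}.$$
If $\eta^q-\eta=\omega u^{q+1}$, then $\eta^n-\eta$ satisfies the same equation as $w_1$. The two differ by an element of $\Fq$, so $F=\Fqq(u,\eta^n-\eta)=\mathcal E_{q,n}$.
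\end{proof}

\begin{proposition}\label{prop:tone}
If $t=1$, then $F\cong\mathcal E_{q,n}$.
\end{proposition}

\begin{proof}
For $q=n^2$ the bounds \eqref{eq:m} read
$$\frac{(n^2+1)(n-1)}{n^2+n}\leq\lambda-\ell\leq\frac{(n^2+1)n}{n^2+n+1}.$$
Hence $\lambda-\ell=n-1$ and $N=n^5+1>(n-1)(q^2+1)$. So $F$ contains no non-constant function of degree at most $n-1$. The line bundle $(\det\Lambda)^{-1}\otimes\cO_\X(-1)$ is defined over $\Fqq$ and has degree $n-1$. Its class therefore contains at most one effective divisor $B$.

For a non-rational point $P$, the determinant of the pairing between $\Lambda$ and the constant line $\Lambda(P)^{(q)}$ is a section $a_P$ of $(\det\Lambda)^{-1}$. The pairing between $\Lambda$ and $\Lambda^{(q)}$ is degenerate, because $y$ lies on $\Lambda^{(q)}$ and on $\Lambda^\perp$. As $\Lambda^{(q)}$ agrees with $\Lambda(P)^{(q)}$ to order $q$ at $P$, the section $a_P$ vanishes to order at least $q$ there. It also vanishes at $\Phi(P)$, since the point $y(P)^{(q)}$ of $\Lambda(\Phi(P))$ is orthogonal to $\Lambda(P)^{(q)}$.

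So $a_P$ is zero or has divisor $qP+\Phi(P)+B$. In either case all the sections $a_P$ have a common zero $P_1$. This means that $\Lambda(P)^{(q)}$ meets $\Lambda(P_1)^\perp$ for all non-rational $P$. Hence all tangent lines meet a fixed line, and Proposition \ref{prop:line} applies.
\end{proof}

\section{A surface of small degree and its tangent planes}

Until Section \ref{sec:proofs} we assume that $p\geq5$ and $t>1$. Then $n\geq5$, $t\geq5$ and $Q=tn$, and \eqref{eq:m} implies
\begin{equation}\label{eq:m2}
Q-t+2<m<Q+1.
\end{equation}

\subsection{The surface}

Let $S=\{G=0\}$ be a surface of the smallest possible degree $d$ containing $\X$. It is irreducible. By minimality, the partial derivatives of $G$ do not all vanish on $\X$. So $S$ is singular in at most $(d-1)\ell$ points of $\X$, and $\nabla G(x)$ spans a point $b$ of $T^\perp$. We write
$$h(b)=\beta\ell,\qquad\text{where }0<\beta\leq d-1.$$
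In particular, $b$ differs from the point $x^{(q)}$ of $T^\perp$ as soon as $d\leq q$.

\begin{lemma}\label{lem:degree}
We have $n\leq d\leq\frac75n+1$, and $S$ is defined over $\Fqq$.
\end{lemma}

\begin{proof}
Put $s_0=\frac75n+1$ and $s_1=\lfloor s_0\rfloor+1$, so that $s_0<s_1<\sqrt\ell$. If $d\geq s_1$, then Theorem \ref{thm:halphen} gives
$$m\leq\frac{\ell}{s_1}+s_1-2<\frac{tn^2+1}{s_0}+s_0-2\leq t(n-1)+2,$$
contradicting \eqref{eq:m2}. To check the last inequality, note that $n^2/s_0\leq n-1$. So it suffices to take $t=5$, where it becomes $n^2+20n\geq75$. Thus $d\leq s_0$. As $d^2<\ell$, B\'ezout's theorem shows that $S$ is unique, so it is defined over $\Fqq$.

Suppose that $d<n$. Then $G$ vanishes on $T$, so $G^{(1/n)}$ vanishes on $\Lambda$. Differentiating, we see that the gradient of $G^{(1/n)}$ at a general point $z$ of $\Lambda$ is orthogonal to $\Lambda$ and to $\partial_\Lambda(z)$. It is therefore a multiple of $y$. Hence $\nabla G$ is a multiple of $x^{(q)}$ on all of $T$. This gives $b=x^{(q)}$, a contradiction.
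\end{proof}

Let $\widetilde S$ be the minimal resolution of the normalization of $S$, and let $H$ be the pullback of the class of a plane. The canonical class of $\widetilde S$ is $(d-4)H$ minus an effective divisor lying over the singular locus of $S$. Let $\Gamma\subset S$ be an integral curve of geometric genus $g(\Gamma)$ that is not contained in the singular locus. By adjunction, its strict transform satisfies
\begin{equation}\label{eq:adj}
\Gamma^2\geq2g(\Gamma)-2-(d-4)\deg\Gamma.
\end{equation}

\subsection{The polar of the tangent line}

Let $Z$ be the divisor along which $b$ and $x^{(q)}$ coincide. By (H1),
$$\deg Z=(q+\beta-m)\ell.$$
Near a point $P$ of $Z$, choose a local basis $y,w$ of $\Lambda^\perp$. Then $x^{(q)},w^{(n)}$ is a local basis of $T^\perp$, and $b$ is spanned by $x^{(q)}+\zeta w^{(n)}$, where $\zeta$ is a local equation of $Z$. We put
\begin{equation}\label{eq:fP}
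f_P(\tau):=G^{(q)}\bigl(x^{(q)}+\tau w^{(n)}\bigr)\in\cO_{\X,P}[\tau],
\end{equation}
and note that $f_P(0)=0$.

\begin{lemma}\label{lem:contact}
The restriction of $G^{(q)}$ to the line $T^\perp$ vanishes to order at least $n-1$ at $b$. In particular, $b$ lies on $S^{(q)}$.
\end{lemma}

\begin{proof}
Suppose that the order is $\mu\leq n-2$. The leading coefficient at $b$ is a non-zero map
$$b^{\otimes(d-\mu)}\otimes(T^\perp/b)^{\otimes\mu}\to\cO_\X,$$
whose zero divisor has degree $\bigl((d-\mu)\beta+\mu(m-\beta)\bigr)\ell$. At a point $P$ of $Z$ the polynomial $f_P$ is divisible by $\tau(\tau-\zeta)^\mu$, so the leading coefficient is divisible by $\zeta$. Comparing with $\deg Z$, and using $m>2\beta$, we obtain
$$q\leq(\mu+1)m+(d-1-2\mu)\beta\leq(n-1)m+(d+3-2n)\beta.$$
Here $d+3-2n\leq1$ and $\beta\leq\frac75n$. Thus $q<(n-1)(Q+1)+\frac75n$. This gives $Q<\frac{12}5n$, contradicting $t\geq5$.
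\end{proof}

\subsection{The tangent planes along the curve}

Write $b=b_0^{(n_1)}$, where $n_1$ is a power of $p$, possibly $1$, and $b_0$ is not a $p$-th power. Let $j\geq2$ be the multiplicity at $x$ of the curve cut out on $S$ by the tangent plane $b^\perp$.

\begin{lemma}\label{lem:local}
If $n_1<n$, then $n_1\geq t$. If $n_1\geq n$, then $j\geq n$.
\end{lemma}

\begin{proof}
The tangent cone at $x$ of this plane section is given by the part of $G(x+v)$ of degree $j$ in $v$. It is a non-zero form on $b^\perp/x$ with values in $\cO_\X(d-j)$. Its roots are lines $L$ through $x$, and $\deg(b^\perp/L)=h(L)-\beta\ell$. If $T$ is a root of multiplicity $i$, then (H2) gives
\begin{equation}\label{eq:cone}
im\leq d-j+j\beta\leq d+j(d-2).
\end{equation}

We now compute the tangent cone. Use affine coordinates $Z_1,Z_2,Z_3$ as in \eqref{eq:linear}, and put
$$U=Z_2-\alpha_2^n-\delta_2^nZ_1,\qquad V=Z_3-\alpha_3^n-\delta_3^nZ_1.$$
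The line $T$ is $U=V=0$. The equation of $S$ becomes a polynomial $G_1(Z_1,U,V)$ with coefficients in $K^n$. After interchanging $U$ and $V$ if necessary, we may assume that $\partial G_1/\partial V$ is non-zero at $x=(s,0,0)$. So there is a unique series $\varphi=\sum_{l\geq1}\varphi_lU^l\in K[[U]]$ with $G_1(s,U,\varphi)=0$.

The Taylor map $K\to K[\sigma]/(\sigma^n)$, $f\mapsto\sum_{a<n}D^{(a)}(f)\sigma^a$, is a homomorphism of $K^n$-algebras sending $s$ to $s+\sigma$. Hence, with $Z_1=s+\sigma$, the surface is given near $x$ by $V=\psi(\sigma,U)$, where
$$\psi\equiv\sum_{a<n}\sum_{l\geq1}D^{(a)}(\varphi_l)\,\sigma^aU^l\pmod{\sigma^n}.$$
The tangent plane is $V=\varphi_1U$, and the plane section is $\psi-\varphi_1U=0$. Also, for a power $a\leq n$ of $p$, the point $b$ is an $a$-th power if and only if $\varphi_1$ is.

Suppose that $n_1<n$. Then $D^{(n_1)}\varphi_1\neq0$, so $j\leq n_1+1<n$. No pure power $\sigma^a$ with $a<n$ occurs in $\psi$, so $i\geq1$. If $n_1<t$, then $n_1\leq t/5$, and \eqref{eq:m2} and \eqref{eq:cone} give
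$$t(n-1)+2<\tfrac75n+1+\bigl(\tfrac t5+1\bigr)\bigl(\tfrac75n-1\bigr).$$
This says $t(18n-20)<70n-50$, which is false for $t,n\geq5$.

Suppose that $n_1\geq n$ and $j<n$. Then $D^{(a)}\varphi_1=0$ for $0<a<n$. So $j$ is the least $l\geq2$ with $\varphi_l\neq0$, and the tangent cone is $\varphi_jU^j$. Now \eqref{eq:cone} with $i=j$ gives $m<3d/2$, contradicting \eqref{eq:m2}.
\end{proof}

It remains to exclude $t\leq n_1<n$. We shall see that in this case $\X$ would meet the curve traced by $\kappa^{(n)}$ in too many points.

\begin{proposition}\label{prop:power}
We have $n_1\geq n$, and hence $j\geq n$.
\end{proposition}

\begin{proof}
Suppose that $n_1<n$. By Lemma \ref{lem:local} we have $5\leq t\leq n_1\leq n/5$, and in particular $n\geq25$. Let $\Sigma$ be the set of points in the support of $Z$ that are smooth points of $S$ and are not in the support of $\Delta$.

\medskip
\emph{Claim 1:} $|\Sigma|>\bigl(3Q+t+\frac{21}{10}n\bigr)\ell$.
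\medskip

Put $W=(\Lambda^\perp)^{(n/n_1)}$. Then $Z=n_1Z_0$, where $Z_0$ is the divisor along which the points $b_0$ and $x^{(q/n_1)}$ of $W$ coincide. Its degree is $h(b_0)+q\ell/n_1-h(W)$.

Since $W$ is a $p$-th power and $b_0$ is not, $\partial_{b_0}$ is a non-zero map $b_0\to(W/b_0)\otimes\Omega$. Its zero divisor has degree $2g-2+2h(b_0)-h(W)$. Near a point of $Z$ we have $\zeta=\zeta_0^{n_1}$, and $b_0$ is spanned by $x^{(q/n_1)}+\zeta_0w^{(n/n_1)}$. So $\partial_{b_0}$ is given by $d\zeta_0$, and its order is at least the order of $\zeta_0$ minus one. Subtracting the two degrees, we find that the support of $Z$ has at least
$$\frac{(q-\beta)\ell}{n_1}-(m-2)\ell>(5Q-7)\ell-(Q-1)\ell$$
points. Removing the singular points of $S$ and the support of $\Delta$ leaves
$$|\Sigma|>\bigl(4Q-6-\tfrac75n-t\bigr)\ell.$$
The claim follows, because $Q=tn\geq\frac72n+2t+6$ for $t\geq5$ and $n\geq25$.

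\medskip
\emph{Claim 2:} At every $P\in\Sigma$ we have $\kappa(P)^{(n)}=\Phi(P)$, and $\kappa$ agrees with the constant point $\kappa(P)$ to order at least $n_1-1$.
\medskip

By Lemma \ref{lem:contact}, the polynomial \eqref{eq:fP} is divisible by $\tau(\tau-\zeta)^{n-1}$. So $f_P'(0)$ has order at least $(n-1)n_1$ at $P$. As $S$ is smooth at $P$, the vector $\nabla G(x)$ is a local generator of $b$. With this generator,
$$f_P'(0)=\langle b^{(q)},w^{(n)}\rangle=\langle b^{(Q)},w\rangle^n.$$
Since $n_1<n$, it follows that $\langle b^{(Q)},w\rangle$ has order at least $n_1$ at $P$. Let $w'$ be the derivative of $w$ with respect to a local parameter. Then $\langle b^{(Q)},w'\rangle$ has order at least $n_1-1$. We also have $\langle b^{(Q)},y\rangle=\langle b,x\rangle^Q=0$.

The maps $\partial_\Lambda$ and $\partial_{\Lambda^\perp}$ are transposes of each other up to sign, and $P$ is not in the support of $\Delta$. Hence $y,w,w'$ is a local basis of $\kappa^\perp$. Therefore $\kappa$ agrees with $b^{(Q)}$ to order at least $n_1-1$ at $P$. Finally, $b^{(Q)}$ is an $n_1$-th power, and $b(P)^{(q)}=P^{(q^2)}$. This proves the claim.

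\medskip
Write $\kappa=\kappa_0^{(n_2)}$, where $\kappa_0$ is not a $p$-th power. If $n_2<n_1$, then $n_2\leq n_1/5$, and Claim 2 shows that $\partial_{\kappa_0}$ vanishes on $\Sigma$. By (H3) and Lemma \ref{lem:bounds} we would get $|\Sigma|<(Q+4t)\ell$, contradicting Claim 1. Hence $n_2\geq n_1\geq t$, and $h(\kappa_0)<2\ell$.

It follows that
$$\X':=\{\kappa(P)^{(n)}\mid P\in\X\}$$
is an irreducible curve of degree $\ell'<2\ell$. By Claim 2, $\X\cap\X'$ contains the $|\Sigma|$ points of $\Phi(\Sigma)$, and these are smooth points of $S$.

We have $\X'\neq\X$. Indeed, by \eqref{eq:osc} the line $T(P)$ can meet $\X$ only in $P$ and $\Phi(P)$. For general $P$, the point $\kappa(P)^{(n)}$ of $T(P)$ is neither of these, by Lemma \ref{lem:bounds} and its proof. Also $\X'\subset S$, since otherwise $|\Sigma|\leq d\ell'<Q\ell$.

The Hodge index theorem on $\widetilde S$ now gives
$$(2\X+\X')^2\leq(2\ell+\ell')^2/d<16\ell^2/n.$$
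Using \eqref{eq:adj} for both curves, and then \eqref{eq:m2} and Lemma \ref{lem:degree}, we obtain
$$|\Sigma|\leq\X\cdot\X'\leq\frac{4\ell^2}{n}-(m-2)\ell+\frac32(d-4)\ell+\frac12<\Bigl(3Q+t+\frac{21}{10}n\Bigr)\ell.$$
This contradicts Claim 1.
\end{proof}

\section{The shape of the surface and the defining equations}

\subsection{The Gauss map}

Let $C$ be a general plane section of $S$. It is an integral curve of degree $d$, and we denote its geometric genus by $\pi$.

\begin{lemma}\label{lem:gauss}
The curve $C$ has order sequence $(0,1,n)$, and the Gauss map of $S$ has the form $\gamma^{(n)}$ for a rational map $\gamma\colon S\dashrightarrow\mP^3$. The map $\gamma$ sends $C$ birationally onto a plane curve of degree $c\leq2n+1$, and it sends $S$ into $S^{(Q)}$.
\end{lemma}

\begin{proof}
Let $\eps$ be the second order of $C$. By Proposition \ref{prop:power}, the tangent line of $C$ has contact at least $n$ at each of the $\ell$ points of $C\cap\X$. Suppose that $\eps<n$. Then $\eps=2$ or $\eps\leq n/5$, so $n-\eps\geq\eps+1$. The ramification divisor of $C$ and \cite[Theorem 1.5]{SV} give
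$$\ell(n-\eps)\leq(\eps+1)(2\pi-2)+3d\leq(\eps+1)d^2,$$
contradicting $d^2<\ell$. So $\eps$ is a power of $p$ with $n\leq\eps\leq d<2n$, and hence $\eps=n$.

Thus a general tangent line of $S$ has contact at least $n$. Choose affine coordinates such that $k(S)$ is separable over $k(Z_1,Z_2)$. Then all Hasse derivatives of $Z_3$ of total order $2,\dots,n-1$ vanish. Expanding $Z_3$ in the basis $Z_1^iZ_2^l$, $0\leq i,l<n$, of $k(S)$ over $k(S)^n$, we find
$$Z_3=\gamma_0^n+\gamma_1^nZ_1+\gamma_2^nZ_2.$$
So we can take $\gamma=(\gamma_0:\gamma_1:\gamma_2:-1)$.

Let $c$ be the degree of $\gamma^*\cO(1)$ on the normalization of $C$. The Gauss map of $C$ is the projection of $\gamma^{(n)}|_C$ from the point corresponding to the plane of $C$, and that point is not on the dual variety of $S$. So the Gauss map of $C$ has the form $\gamma_C^{(n)}$, where $\gamma_C$ is a projection of $\gamma|_C$, and it has height $nc$. Consequently
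\begin{equation}\label{eq:class}
nc\leq d(d-1)\qquad\text{and}\qquad nc\leq2\pi-2+2d,
\end{equation}
with equality in the first inequality only if $C$ is non-singular. The first inequality and Lemma \ref{lem:degree} give $c\leq2n+1$.

The map $\gamma_C$ is separable because $\eps=n$. It is generically injective because $d<2n$. So $\gamma_C$ and $\gamma|_C$ are birational onto their images. If $\gamma(C)$ were not a plane curve, then $c\geq3$, and Theorem \ref{thm:halphen} with $s=2$ would give $2\pi-2\leq c^2/2-2c$. By \eqref{eq:class},
$$c\,(n+2-c/2)\leq2d\leq\tfrac{14}5n+2.$$
But for $3\leq c\leq2n+1$ the left hand side is at least $3n+\frac32$. So $\gamma(C)$ is a plane curve.

Finally, $G^{(Q)}\circ\gamma$ vanishes on $\X$ by Lemma \ref{lem:contact}. If it did not vanish on $S$, then restricting it to $C$ would give $\ell\leq dc\leq(\frac75n+1)(2n+1)$, which is false.
\end{proof}

\begin{proposition}\label{prop:shape}
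One of the following holds:
\begin{enumerate}
\item[(a)] all tangent lines of $\X$ meet a fixed line;
\item[(b)] $S$ is a cone, and $\gamma(S)$ is a plane curve of degree $c\geq2$;
\item[(c)] there is an invertible matrix $A$ such that $G=\langle z,(Az)^{(n)}\rangle$ and $A(S)=S^{(Q)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\gamma(S)$ is dense in $S^{(Q)}$. Let $\mathcal G$ be the linear system on $\widetilde S$, without fixed components, that defines $\gamma$. It has dimension three, and its members have degree $c$ with respect to $H$. Since $\gamma(C)$ lies in a plane section of $S^{(Q)}$, we have $c\leq d$, and some member of $\mathcal G$ contains $C$. This member is then the sum of $C$ and exceptional curves.

Different general sections $C$ give different members, so a general member of $\mathcal G$ arises in this way. A general member contains no exceptional curve. Hence $\mathcal G$ is the system of plane sections, and $\gamma(z)=Az$ with $A$ invertible. Every point of $S$ lies in its tangent plane, so $S$ is contained in the surface $\langle z,(Az)^{(n)}\rangle=0$. That surface is non-singular, hence irreducible, and (c) holds.

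Otherwise $\gamma(S)$ is the plane curve $\gamma(C)$ of degree $c$. If $c=1$, then all tangent planes of $S$ contain a fixed line, and (a) holds.

Let $c\geq2$. All tangent planes pass through a fixed point $v$. A general tangent plane touches $S$ along a curve, and this curve has multiplicity at least $n$ in the plane section. As $d<2n$, it is a line. These lines cover a dense subset of $S$.

Suppose that the general such line misses $v$. A general line $L$ through $v$ lies in $c$ general tangent planes. It meets each of the corresponding lines in a point where $L$ and $S$ have intersection multiplicity at least $n$. These points are distinct, because away from $v$ the line $L$ meets $S$ only in smooth points. So $2n\leq d$, a contradiction. Hence $S$ is a cone with vertex $v$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Case {\rm(c)} does not occur.
\end{lemma}

\begin{proof}
In case (c) the surfaces $S$ and $S^{(q)}$ are non-singular of degree $n+1$, and all their tangent lines have contact at least $n$. The Gauss map $z\mapsto(Az)^{(n)}$ is a bijection from $S$ to $S^{(q)}$, and $\beta=n$.

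The surface $S^{(q)}$ contains only finitely many lines, so $G^{(q)}$ is non-zero on $T^\perp$. By Lemma \ref{lem:contact} the line $T^\perp$ is tangent to $S^{(q)}$ at $b$. So the roots of $G^{(q)}$ on $T^\perp$ are $b$, with multiplicity $n$, and $x^{(q)}$. By (H2),
$$(n+1)m\geq n^2+q,$$
with equality only if no line $T(P)^\perp$ lies on $S^{(q)}$. On the other hand, adjunction and the Hodge index theorem on $S$ give
$$(m-2)\ell=\X^2+(n-3)\ell\leq\frac{\ell^2}{n+1}+(n-3)\ell,$$
that is, $(n+1)m\leq n^2+q$. So no line $T(P)^\perp$ lies on $S^{(q)}$. It follows that no line $T(P)$ lies on $S$, since the Gauss map would send it to an infinite subset of $T(P)^\perp\cap S^{(q)}$.

Let $x^*$ be the image of $b$ under the Gauss map of $S^{(q)}$. It lies on $S^{(q^2)}=S$. It lies on $T$, because $T^\perp$ is tangent to $S^{(q)}$ at $b$. Its height is $n^2\ell$, so $x^*\neq x$. Thus the roots of $G$ on $T$ are $x$, with multiplicity $n$, and $x^*$. The equality case of (H2) gives $(n+1)m=n+n^2$, contradicting \eqref{eq:m2}.
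\end{proof}

\subsection{The cone and the defining equations}

\begin{proposition}\label{prop:GK}
In case {\rm(b)} we have $q=n^3$ and $F\cong\mathcal{GK}_n$.
\end{proposition}

\begin{proof}
The vertex $v$ of $S$ is defined over $\Fqq$. The image of the Gauss map is an irreducible curve in $S^{(q)}\cap v^\perp$, and it is not a line. So the plane $v^\perp$ misses the vertex $v^{(q)}$ of $S^{(q)}$. In other words, $v$ is not on the Hermitian surface.

After a unitary change of coordinates we have $v=(0:0:0:1)$. We may identify $C$ with the section of $S$ by the plane $z_3=0$. Then $\gamma_C$ maps $C$ birationally onto $C^{(Q)}$, so $c=d$.

Let $\widetilde C$ be the normalization of $C$. Projection from $v$ is a morphism $\X\to\widetilde C$ of degree $e=\ell/d>1$. On $\X$ we have
$$z_3^\ell=-(z_0^\ell+z_1^\ell+z_2^\ell),$$
so this is a cyclic cover whose group multiplies $z_3$ by the $e$-th roots of unity.

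Let $P\in\X$ be a point with $z_3=0$. It is fixed by the group, so it is totally ramified. Hence every linear form in $z_0,z_1,z_2$ has order divisible by $e$ at $P$. As $\X$ is non-singular, $z_3$ must have a simple zero at $P$. There are therefore exactly $\ell$ such points, and they have distinct images in $\widetilde C$.

The equation of the plane $(P^{(q)})^\perp$ does not involve $z_3$, and $e$ does not divide $q$. By \eqref{eq:osc}, this plane cuts out $\ell P$. So at each of the $\ell$ image points some line has contact $d$ with $\widetilde C$.

At most $(d-1)(d-2)<\ell$ points of $\widetilde C$ lie over singular points of $C$. Hence the tangent line at some smooth point of $C$ has contact $d$. Choose affine coordinates centred at this point, with tangent line $Z_2=0$. Then $Z_1$ is a local parameter, and $Z_2=\alpha^n+\delta^nZ_1$ as in \eqref{eq:linear}. Thus $d\equiv0$ or $1\pmod n$. Since $n\leq d<2n$ and $d$ divides $q+1$, we get $d=n+1$.

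Now equality holds in the first inequality of \eqref{eq:class}, so $C$ is non-singular. The map $\gamma_C$ is then an isomorphism between non-singular plane curves of degree at least four, so it is linear. Hence $C$ has an equation $\langle z,(Bz)^{(n)}\rangle=0$ with $B\in\mathrm{GL}_3(k)$. By Lang's theorem, $C$ is projectively equivalent over $k$ to the Hermitian curve $u_2^n+u_2=u_1^{n+1}$.

This curve has exactly $n^3+1$ points where the tangent line has contact $n+1$, namely its $\F_{n^2}$-rational points. Hence $q\leq n^3$. Since $n+1$ divides $q+1$, the number $q$ is an odd power of $n$. As $q>n$, we conclude that $q=n^3$ and $e=n^2-n+1$. The points with $z_3=0$ lie exactly over the $\F_{n^2}$-rational points.

Let $z$ be the quotient of $z_3$ by the equation of the line at infinity. Then $K=k(u_1,u_2,z)$. The function $z^e\in k(C)$ has simple zeros at the $n^3$ affine $\F_{n^2}$-rational points, and no other affine zeros or poles. After scaling $z$ we therefore have
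$$u_2^n+u_2=u_1^{n+1},\qquad z^{n^2-n+1}=u_1^{n^2}-u_1.$$
So $F$ and $\mathcal{GK}_n$ are isomorphic over $k$.

The Frobenius acts as $-q$ on the Jacobians of both curves. Hence an isomorphism and its Frobenius conjugate induce the same map of Jacobians. They are equal because $g\geq2$, so the isomorphism is defined over $\Fqq$.
\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:nonclassical}]
If $t=1$, apply Proposition \ref{prop:tone}. Otherwise, by Proposition \ref{prop:shape} and Lemma \ref{lem:smooth}, we are in case (a) or (b). These cases are settled by Propositions \ref{prop:line} and \ref{prop:GK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Let $F$ have positive genus and Hermitian dimension three. If $\eps_2>2$, then Theorem \ref{thm:nonclassical} gives (iii) or (iv).

Let $\eps_2=2$. The ramification divisor has degree $(q+3)(2g-2)+4\ell$, and it contains every rational point. By \eqref{eq:N},
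$$g\geq\frac{q^2-2q+3}{6}>\frac{(q+1)^2}{8}+1.$$
By Theorem \ref{thm:MW}, $F$ is the fixed field in $\mathcal H_q$ of an automorphism of order two or three. An automorphism of order two is a homology, and gives genus $g_2$. One of order three with $f$ fixed points gives genus $(q^2-q+4-2f)/6$, by the Hurwitz formula. For a homology $f=q+1$, and this genus is too small. So we are in case (i) or (ii). In case (ii) we have $f\leq3$. Thus $g=g_3$, or else $q\equiv2\pmod3$ and $g=g_3-1$. These genera do occur, see \cite{CKT,KT2}.

Conversely, the fields in (i) and (ii) have genus larger than $(q-1)(q-2)/6$. So they have $r\leq3$ by Castelnuovo's bound \cite[Corollary 10.25]{HKT}. The field $\mathcal{GK}_n$ has $r=3$ by \cite{GK}. None of these fields is $\mathcal H_q$, so $M=r=3$ for all of them.

In $\mathcal E_{q,n}$ the functions $u$, $u^n$ and $w$ have a single common pole, of order $q/n$, $q$ and $q+1$ respectively. With $w_1=-w/\omega$ they satisfy the non-degenerate Hermitian relation
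$$w_1^q+w_1=\omega^{n-1}(u^n)^{q+1}-u^{q+1}.$$
So $M=3$. The functions $1,u,\dots,u^n,w$ show that $r\geq n+1>3$. This proves Theorem \ref{thm:main}.

If $r=3$, then $g>0$ and $M=3$. So the fields of Frobenius dimension three are exactly those in (i), (ii) and (iii). The fields in (i) and (ii) are determined by their genus, by Theorem \ref{thm:MW}. Finally, $\mathcal{GK}_n$ is not a subfield of $\mathcal H_q$ by \cite{GK}. This proves Corollary \ref{cor:main}.
\end{proof}

\begin{remark}\label{rem:small}
Section 3 is valid in every characteristic. So for $p=2$ and $p=3$ it is still true that $\eps_2>2$ implies $\eps_2^2\leq q$, with equality only for $\mathcal E_{q,\sqrt q}$. In Sections 4 and 5 we used that distinct powers of $p$ differ by a factor of at least five. This is needed both to bound the degree of $S$ and to count points in Proposition \ref{prop:power}. We leave open whether Theorem \ref{thm:nonclassical} holds for $p=2$ and $p=3$.
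\end{remark}

\end{document}
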